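\documentclass[11pt]{amsart}

\usepackage{hyperref}
\usepackage[T1]{fontenc}
\usepackage{mathptmx}

\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\Ad}{Ad}
\newcommand{\dd}{\textup{d}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\real}{{\mathbb R}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\bt}{{\mathbf t}}
\newcommand{\bn}{{\mathbf n}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Pseudospherical surfaces with a prescribed singular curve]{Pseudospherical surfaces with a prescribed singular curve: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brander showed that a space curve with nowhere vanishing curvature, and torsion different from $\pm1$, is the singular curve of a unique pseudospherical wave front, and he found the loop group potential of that front. We give a short elementary proof of the whole theorem, including the potential and the converse statement. No decomposition theorem for loop groups is used: the two Birkhoff factors are found by solving linear ordinary differential equations along two sides of a characteristic triangle. Existence rests on one scalar contraction, and uniqueness on Gronwall's inequality. Both remain valid, for frontals, when the torsion takes the values $\pm1$.
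\end{abstract}

\maketitle

\section{Introduction}

By Hilbert's theorem, a surface of Gauss curvature $-1$ in $\real^3$ is never complete, and the classical examples end along singular curves. One may ask which space curves occur in this way, and whether the curve determines the surface. Brander \cite{singps} answered both questions for \emph{pseudospherical frontals}, the possibly singular surfaces associated with Lorentz harmonic maps into the sphere. He also wrote down, in terms of the curvature and torsion of the curve, a potential from which the generalized d'Alembert method produces the surface.

His proof draws on three substantial results. The first is the Birkhoff decomposition of loop groups \cite{PreS}, with the theorem that it is global for the real form in question \cite{jgp}. The second is Toda's correspondence between potentials and surfaces \cite{toda}. The third is the uniqueness argument of Brander and Svensson \cite{BS}, based on normalized potentials.

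The purpose of this note is to dispense with all three. Take null coordinates in which the singular curve is the diagonal, and consider the triangle with vertices $(x,x)$, $(x,y)$ and $(y,y)$. In a suitable gauge the Lax connection contains no positive power of the loop parameter on the vertical side, and no negative power on the horizontal side. On the hypotenuse it is the potential. Since the connection is flat, transport along the hypotenuse is the product of the transports along the other two sides, and this product is the required Birkhoff factorization. To have such a connection we need only one real function, the angle between the asymptotic lines, and a contraction supplies it globally.

\subsection{Main results}
Theorem \ref{main} contains all three parts of the main theorem of \cite{singps}, which is Theorem 4.3 there (we use the numbering of the arXiv version). A curve with curvature $\kappa\neq0$ and torsion $\tau\neq\pm1$ is a cuspidal edge of a unique pseudospherical wave front. This front is generated by an explicit potential. Every non-degenerate non-characteristic singular curve with regular image arises in this way. We obtain slightly more, since a frontal solution exists and is unique with no condition on $\tau$.

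Corollary \ref{general} recovers \cite[Theorem 4.2]{singps}, on swallowtails and cones, from the same argument. The separate problem of characteristic singular curves \cite[Section 5]{singps} is not considered.

The proof uses the contraction principle, Gronwall's inequality, Liouville's theorem, linear ordinary differential equations and the Frenet equations. One further result, the criterion of \cite{krsuy}, is quoted only to identify the singularities as cuspidal edges or swallowtails.

\subsection{Concluding remarks}
The statements just listed are Brander's, and the individual tools are known. As reported in \cite[Section 1.2]{singps}, Popov had earlier derived existence and uniqueness from the sine-Gordon equation; see \cite{popov} for his approach. Our Lemma \ref{angle} belongs to that tradition: it is Picard's method with a weighted norm of Bielecki type. To reach the standard sine-Gordon equation, however, one must rescale the coordinates by the speeds $(1\pm\tau)/2$. This bends the initial curve, fails where $\tau=\pm1$, and leaves the potential still to be found. We keep the speeds as coefficients. Moreover, our uniqueness proof needs neither the angle nor the fundamental forms. It uses only the identity $f_{xy}=f_x\times f_y$, which can be found in \cite[Section 2]{BT}.

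The nonlinear d'Alembert formula goes back to Krichever \cite{krichever}, and the idea of using the connection along a curve as a potential is taken from \cite{BS}. The closest predecessor of Proposition \ref{frame} is Section 2 of Dorfmeister, Ivey and Sterling \cite{DIS}. It contains the equation $\phi_{xy}=a(x)b(y)\sin\phi$ and its Lax pair, and its Lemma 2.6 uses the fact that transport along a characteristic stays in one half of the loop group. An integral equation for the angle appears in \cite{DS}. In those two papers the Birkhoff theorem is assumed and the angle is extracted from the factors. Our contribution is to argue in the opposite direction, on the triangle, so that the decomposition theorem is never needed.

\section{Pseudospherical frontals and their potentials}

Throughout, maps are smooth, $J$ is an open interval, and $\Delta=\{(s,s)\}$ is the diagonal of $J\times J$. A prime denotes differentiation in $s$.

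\subsection{Frontals} \label{frontals}
A \emph{pseudospherical frontal}, in null coordinates $(x,y)$, is a map $f$ into $\real^3$ for which there is a unit vector field $N$ with
\begin{equation} \label{def}
f_x=N\times N_x, \qquad f_y=-N\times N_y .
\end{equation}
Comparing the two expressions for $f_{xy}$ gives the harmonic map equation $N\times N_{xy}=0$, so this agrees with the definition in \cite{singps}. It also gives $f_{xy}=N_y\times N_x$. The cross product with $N$ is a quarter turn of the plane $N^\perp$, and therefore
\begin{equation} \label{basic}
N_x=f_x\times N, \qquad N_y=-f_y\times N, \qquad f_{xy}=f_x\times f_y .
\end{equation}

Write $f_x\times f_y=\mu N$. A point is \emph{singular} if $\mu=0$ there, and a singular point is \emph{non-degenerate} if $\dd\mu\neq0$. The frontal is a \emph{wave front} if $(f,N)$ is an immersion. The derivative of $(f,N)$ along $p\partial_x+q\partial_y$ is $(pf_x+qf_y,\,(pf_x-qf_y)\times N)$, which vanishes only when $pf_x=qf_y=0$. Thus $f$ is a wave front exactly where $f_x$ and $f_y$ are both non-zero.

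The system \eqref{def} is preserved by orientation preserving rigid motions, by $N\mapsto-N$, and by separate reparametrizations of $x$ and $y$. A curve $(x(s),y(s))$ is \emph{non-characteristic} if $x'y'$ never vanishes. Inverting the functions $x(s)$ and $y(s)$ then gives null coordinates in which the curve is $s\mapsto(s,s)$. We always use such coordinates; see Remark \ref{signs} for the comparison with \cite{singps}.

\subsection{The d'Alembert method} \label{method}
Identify $\real^3$ with $\mathfrak{su}(2)$ by means of the orthonormal basis
\[
e_1=\frac12\begin{pmatrix}0&i\\ i&0\end{pmatrix},\qquad
e_2=\frac12\begin{pmatrix}0&-1\\ 1&0\end{pmatrix},\qquad
e_3=\frac12\begin{pmatrix}i&0\\ 0&-i\end{pmatrix}.
\]
The bracket is then the cross product, and $SU(2)$ acts by rotations through $\Ad$. Let $\G$ be the group of holomorphic maps $g:\C\setminus\{0\}\to SL(2,\C)$ that are $SU(2)$-valued for real $\lambda$ and satisfy $g(-\lambda)=Pg(\lambda)P^{-1}$, where $P=\mathrm{diag}(1,-1)$. Let $\G^+$ and $\G^-$ be the subgroups of maps that extend holomorphically to $0$ and to $\infty$, respectively.

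Solutions of linear ordinary differential equations inherit smooth or holomorphic dependence on parameters, as well as the symmetries of the coefficients. So if $A(s)$ is a real linear combination of $e_3$, $\lambda^{\pm1}e_1$ and $\lambda^{\pm1}e_2$, then a solution of $Z'=ZA$ or $Z'=-AZ$ that equals $I$ at one point takes values in $\G$. It takes values in $\G^+$ if $\lambda^{-1}$ does not occur in $A$, and in $\G^-$ if $\lambda$ does not occur.

Given functions $a,b,k:J\to\real$, put
\begin{equation} \label{eta}
\eta=\lambda\,a\,e_1+k\,e_3-\lambda^{-1}b\,e_1 .
\end{equation}
For the potential pair $(\eta\,\dd s,\eta\,\dd s)$, the \emph{d'Alembert method} is the following recipe. Solve $X'=X\eta$, with $X=I$ at a base point of $J$. Find a factorization
\begin{equation} \label{birkhoff}
X(x)^{-1}X(y)=H_-(x,y)\,H_+(x,y), \qquad H_\pm(x,y)\in\G^\pm .
\end{equation}
Then apply Sym's formula \cite{sym}:
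\begin{equation} \label{sym}
F=X(x)H_-, \qquad f=(\partial_\lambda F)F^{-1}\big|_{\lambda=1}.
\end{equation}
The choice of factors is immaterial. For a second choice, $H_-^{-1}\tilde H_-=H_+\tilde H_+^{-1}$ is holomorphic on the whole Riemann sphere, hence independent of $\lambda$, and it cancels from the formula for $f$. We do not assume that the factors exist or that $f$ is pseudospherical. Both facts are proved in Proposition \ref{frame}.

\section{Singular curves and uniqueness}

We first read off what the equations \eqref{basic} say along a singular diagonal.

\begin{lemma} \label{data}
Let $f$ be a pseudospherical frontal on $J\times J$. Suppose that, along $\Delta$,
\begin{equation} \label{cauchy}
f_x=a\,\bt, \qquad f_y=b\,\bt,
\end{equation}
for functions $a(s)$, $b(s)$ and a unit vector field $\bt(s)$ orthogonal to $N$. Put $\bn=N\times\bt$ and $k=\langle\bt',\bn\rangle$. Then, along $\Delta$,
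\begin{gather}
\bt'=k\,\bn, \qquad \bn'=-k\,\bt+(a-b)N, \qquad N'=-(a-b)\,\bn, \label{frenet}\\
\dd\mu=abk\,(\dd y-\dd x). \label{dmu}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{basic}, $N'=N_x+N_y=(a-b)\,\bt\times N=-(a-b)\bn$. The rest of \eqref{frenet} follows because $(\bt,\bn,N)$ is orthonormal. Next, $f_{xy}=f_x\times f_y=0$ on $\Delta$, so $f_{yy}=(b\bt)'$ there, and
\[
\mu_yN=(f_x\times f_y)_y=a\bt\times(b\bt)'=abk\,N .
\]
Finally $\mu_x=-\mu_y$ on $\Delta$, since $\mu$ vanishes along $\Delta$.
\end{proof}

\begin{lemma} \label{unique}
If two pseudospherical frontals $f$ and $\tilde f$ on $J\times J$ agree to first order along $\Delta$, then $f=\tilde f$.
\end{lemma}

\begin{proof}
Fix a compact interval $K\subset J$. Let $m(r)$ be the maximum of $|f_x-\tilde f_x|+|f_y-\tilde f_y|$ over the points of $K\times K$ with $|x-y|\le r$. The first derivatives of both maps are bounded on $K\times K$, so the last equation of \eqref{basic} gives $|f_{xy}-\tilde f_{xy}|\le C\,m(|x-y|)$ there, for some constant $C$. Integrate from $(x,x)$ to $(x,y)$ to estimate $f_x-\tilde f_x$, and from $(y,y)$ to $(x,y)$ to estimate $f_y-\tilde f_y$. The result is $m(r)\le2C\int_0^r m$, so $m=0$ by Gronwall's inequality. Hence $f-\tilde f$ is constant, and it vanishes on $\Delta$.
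\end{proof}

To name the singularities we quote the following criterion.

\begin{proposition}[\cite{krsuy}] \label{criterion}
Let $\sigma(s)$ be a regular curve of non-degenerate singular points of a wave front $f$. Let $\xi(s)$ span the kernel of $\dd f$ at $\sigma(s)$, and put $\delta=\det(\sigma',\xi)$. Then $f$ has a cuspidal edge at $\sigma(s)$ if and only if $\delta(s)\neq0$, and a swallowtail if and only if $\delta(s)=0$ and $\delta'(s)\neq0$.
\end{proposition}

In the situation of Lemma \ref{data}, with $abk\neq0$, we can take $\xi=a\partial_y-b\partial_x$, and then $\delta=a+b$.

\section{Prescribed non-characteristic singular curves}

\subsection{The angle function}
In this subsection and the next, $a,b,k:J\to\real$ are arbitrary. In particular they may vanish or change sign.

\begin{lemma} \label{angle}
There is a unique smooth function $\phi$ on $J\times J$ with
\begin{equation} \label{sg}
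\phi_{xy}=a(x)b(y)\sin\phi, \qquad \phi(s,s)=0, \qquad \phi_x(s,s)=-k(s).
\end{equation}
\end{lemma}

\begin{proof}
Integrating twice from the diagonal turns \eqref{sg} into $\phi=T\phi$, where
\[
(T\phi)(x,y)=\int_x^yk(s)\,\dd s-\int_x^y\!\!\int_s^y a(s)b(t)\sin\phi(s,t)\,\dd t\,\dd s .
\]
For a compact interval $K\subset J$, choose $c>0$ with $c^2\ge2\max_K|a|\,\max_K|b|$, and give $C(K\times K)$ the norm $\max e^{-c|x-y|}|\phi(x,y)|$. The double integral is taken over the triangle with vertices $(x,x)$, $(x,y)$, $(y,y)$, and the integral of $e^{c|s-t|}$ over this triangle is at most $c^{-2}e^{c|x-y|}$. As the sine is $1$-Lipschitz, $T$ is a contraction with constant $1/2$. The fixed points for different $K$ are compatible, by uniqueness, and define a continuous function $\phi$ on $J\times J$. Differentiating $\phi=T\phi$ gives
\begin{align*}
\phi_x&=-k(x)+a(x)\int_x^yb(t)\sin\phi(x,t)\,\dd t,\\
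\phi_y&=k(y)-b(y)\int_x^ya(s)\sin\phi(s,y)\,\dd s .
\end{align*}
Thus $\phi\in C^j$ implies $\phi\in C^{j+1}$, so $\phi$ is smooth, and \eqref{sg} holds.
\end{proof}

\subsection{The Birkhoff factors}

\begin{proposition} \label{frame}
For the potential \eqref{eta}, the factorization \eqref{birkhoff} exists on all of $J\times J$. The map $f$ in \eqref{sym} is a pseudospherical frontal, with
\begin{equation} \label{speeds}
|f_x|=|a(x)|, \qquad |f_y|=|b(y)|, \qquad \mu=a(x)b(y)\sin\phi .
\end{equation}
Along $\Delta$ it satisfies \eqref{cauchy}, \eqref{frenet} and \eqref{dmu} with the given $a$, $b$ and $k$.
\end{proposition}

\begin{proof}
With $\phi$ from Lemma \ref{angle}, put $w=\cos\phi\,e_1+\sin\phi\,e_2$ and
\[
U=\lambda\,a(x)\,e_1-\phi_x\,e_3, \qquad V=-\lambda^{-1}b(y)\,w .
\]
Since $V_x=\phi_x[e_3,V]$ and $[e_1,w]=\sin\phi\,e_3$, the three conditions \eqref{sg} give
\begin{equation} \label{flat}
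V_x-U_y+[U,V]=\big(\phi_{xy}-a(x)b(y)\sin\phi\big)e_3=0, \qquad (U+V)\big|_\Delta=\eta .
\end{equation}

Define $H_-$ by the linear equation
\[
\partial_yH_-=H_-V, \qquad H_-(x,x)=I .
\]
Only $\lambda^{-1}$ occurs in $V$, so $H_-\in\G^-$. The map $F=X(x)H_-$ satisfies $F_y=FV$ and $F(s,s)=X(s)$. Put $D=F_x-FU$. The first identity in \eqref{flat} gives $D_y=DV$. On $\Delta$ the second gives $F_x+F_y=X'=F(U+V)$, that is, $D=0$. Hence $D=0$ everywhere, and $F_x=FU$. It follows that $H_+:=F^{-1}X(y)$ satisfies
\[
\partial_xH_+=-UH_+, \qquad H_+(y,y)=I .
\]
No negative power of $\lambda$ occurs in $U$, so $H_+\in\G^+$. By construction $H_-H_+=X(x)^{-1}X(y)$, which is \eqref{birkhoff}.

Now evaluate at $\lambda=1$, and put $N=\Ad_Fe_3$. Differentiating \eqref{sym} gives
\[
f_x=\Ad_F(\partial_\lambda U)=a(x)\Ad_Fe_1, \qquad f_y=\Ad_F(\partial_\lambda V)=b(y)\Ad_Fw .
\]
These vectors are orthogonal to $N$, and
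\[
N_x=\Ad_F[U,e_3]=f_x\times N, \qquad N_y=\Ad_F[V,e_3]=-f_y\times N .
\]
Taking cross products with $N$ yields \eqref{def}, and \eqref{speeds} is immediate. On $\Delta$ we have $w=e_1$, so \eqref{cauchy} holds with $\bt=\Ad_Xe_1$. Then $\bn=\Ad_Xe_2$ and $\bt'=\Ad_X[\eta,e_1]=k\,\bn$, and Lemma \ref{data} gives the rest.
\end{proof}

\subsection{Cuspidal edges along a given space curve}

\begin{theorem} \label{main}
Let $\gamma:J\to\real^3$ be a curve parametrized by arc length, with nowhere vanishing curvature $\kappa$ and with torsion $\tau$.
\begin{enumerate}
\item There is exactly one pseudospherical frontal $f:J\times J\to\real^3$ that is singular along $\Delta$ and satisfies $f(s,s)=\gamma(s)$. If $\tau$ never takes the values $\pm1$, then $f$ is a wave front on all of $J\times J$, and $\Delta$ is a non-degenerate singular curve consisting of cuspidal edges.
\item Up to a rigid motion, $f$ is produced by the d'Alembert method from the pair $(\eta\,\dd s,\eta\,\dd s)$, where
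\[
\eta=\frac{\tau-1}{2}\,e_1\lambda^{-1}+\kappa\,e_3+\frac{\tau+1}{2}\,e_1\lambda .
\]
\item Conversely, suppose that a pseudospherical frontal has a non-degenerate non-characteristic singular curve with regular image. Then the image has $\kappa\neq0$ and $\tau\neq\pm1$. In coordinates in which the curve is the diagonal and $s$ is arc length on the image, the frontal coincides with the wave front of \textup{(1)} and \textup{(2)} on every square $J_0\times J_0$ in its domain.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Uniqueness.} Let $f$ be a pseudospherical frontal that is singular along $\Delta$, with $f(s,s)$ of unit speed. On $\Delta$ the vectors $f_x$ and $f_y$ are linearly dependent, and their sum is the unit tangent $\bt$. So \eqref{cauchy} holds with $a+b=1$, and Lemma \ref{data} shows that the curve has curvature $|k|$. Suppose now that this curve is $\gamma$. Replacing $N$ by $-N$ if necessary, we have $k=\kappa$. Then \eqref{frenet} are the Frenet equations of $\gamma$, so $a-b=\tau$, and
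\begin{equation} \label{ab}
a=\frac{1+\tau}{2}, \qquad b=\frac{1-\tau}{2}, \qquad k=\kappa .
\end{equation}
Thus $\gamma$ determines $f$, $f_x$ and $f_y$ along $\Delta$, and by Lemma \ref{unique} it determines $f$.

\emph{Existence and the potential.} Apply Proposition \ref{frame} to the functions \eqref{ab}, for which \eqref{eta} is the potential in (2). The resulting frontal is singular along $\Delta$. The curve $f(s,s)$ has velocity $(a+b)\bt=\bt$, and by \eqref{frenet} it has curvature $\kappa$ and torsion $\tau$. An orientation preserving rigid motion therefore carries it to $\gamma$. If $\tau\neq\pm1$ on $J$, then $a$ and $b$ have no zeros. In that case $f$ is a wave front by \eqref{speeds}, and $\Delta$ is non-degenerate by \eqref{dmu}. Its points are cuspidal edges by Proposition \ref{criterion}, because $\delta=a+b=1$. This proves (1) and (2).

\emph{The converse.} Choose the coordinates as in Section \ref{frontals}. As in the first paragraph, \eqref{cauchy} holds with $a+b=1$. By \eqref{dmu}, non-degeneracy means that $abk\neq0$. So the curvature $|k|$ does not vanish, \eqref{ab} applies, and $1-\tau^2=4ab\neq0$. The last assertion is the uniqueness in (1), applied to $J_0$.
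\end{proof}

\begin{remark} \label{signs}
In \cite{singps}, coordinate changes must preserve orientation, and so the singular curve is written as $y=\varepsilon x$ with $\varepsilon=\pm1$. To obtain that form of the theorem, replace $f$ by $f(x,\varepsilon y)$ on $J\times\varepsilon J$, and $X(y)$ by $X(\varepsilon y)$. This preserves \eqref{def}. In the coordinates $u=(x+\varepsilon y)/2$ and $v=(x-\varepsilon y)/2$, the initial condition becomes $f(u,0)=\gamma(u)$. The theorem thus holds for either value of $\varepsilon$. It also includes the range $\tau<-1$, which is set aside in \cite{singps}.
\end{remark}

\subsection{Swallowtails and cones}
Dropping the normalization $a+b=1$ gives the remaining non-degenerate non-characteristic singularities. The data $(A,B,\beta,\varepsilon)$ of \cite[Theorem 4.2]{singps} correspond to $a=A$, $b=\varepsilon B$ and $k=-\beta/2$.

\begin{corollary} \label{general}
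If $a$ and $b$ have no zeros, the frontal of Proposition \ref{frame} is a wave front, singular along $\Delta$. The point $(s,s)$ is non-degenerate if and only if $k(s)\neq0$. Such a point is a cuspidal edge if and only if $a+b\neq0$ there, and a swallowtail if and only if $a+b=0$ and $a'+b'\neq0$ there. The diagonal is mapped to a single point, giving a cone, if and only if $a+b\equiv0$. Locally, and up to a rigid motion, every non-degenerate non-characteristic singular curve of a pseudospherical frontal is obtained in this way.
\end{corollary}

\begin{proof}
The direct statements follow from \eqref{speeds}, \eqref{dmu}, Proposition \ref{criterion} and $f(s,s)'=(a+b)\bt$. For the converse, note that $\dd f\neq0$ at a non-degenerate singular point, since otherwise $\dd(f_x\times f_y)$ would vanish. So \eqref{cauchy} holds locally for some smooth $a$, $b$ and $\bt$, and $abk\neq0$ by \eqref{dmu}. The linear system \eqref{frenet} determines $(\bt,\bn,N)$ from $a$, $b$ and $k$, up to a rotation. After a rigid motion, the given frontal therefore agrees to first order along $\Delta$ with the one in Proposition \ref{frame}. Now apply Lemma \ref{unique}.
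\end{proof}

\section{Examples}

Formula \eqref{speeds} describes the entire singular set, and it accounts for two phenomena observed in \cite[Section 4.3]{singps}.

\begin{example}
Circles and helices: Let $\kappa>0$ and $\tau\neq\pm1$ be constant. Then $\phi=\Phi(y-x)$, where $\Phi$ solves the pendulum equation $\Phi''=-\frac14(1-\tau^2)\sin\Phi$ with $\Phi(0)=0$ and $\Phi'(0)=\kappa$. Its energy integral is
\[
(\Phi')^2=\kappa^2-(1-\tau^2)\sin^2(\Phi/2).
\]
If $\kappa^2+\tau^2>1$ the pendulum rotates, and there are two alternating families of singular curves, at the even and the odd multiples of $\pi$. If $\kappa^2+\tau^2<1$ it oscillates with $|\Phi|<\pi$, and only the first family occurs. If $\kappa^2+\tau^2=1$, then $\sin(\Phi(r)/2)=\tanh(\kappa r/2)$ and $\Delta$ is the only singular curve. This last case gives the pseudosphere and Dini's surfaces.
\end{example}

\begin{example}
Points where $|\tau|=1$: If $\tau(s_0)=1$, then $b(s_0)=0$, so $f_y$ vanishes on the whole line $y=s_0$. If $\tau(s_0)=-1$, then $f_x$ vanishes on the line $x=s_0$. In either case a second, characteristic, singular curve crosses $\Delta$ at $(s_0,s_0)$, and $f$ is not a wave front along it. This is the branching seen on the surface generated by Viviani's curve in \cite[Figure 1]{singps}. By Theorem \ref{main}, that surface is still uniquely determined by the curve.
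\end{example}

\end{document}
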